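# One-One and Length-Increasing Completeness for NP under Worst-Case and Measure Hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the following about many-one complete sets for NP.

(i) If some problem in NP needs time $2^{n^{\Omega(1)}}$ at almost all lengths, then every NP-complete set is complete under **one-one**, length-increasing P/poly reductions.

(ii) A worst-case condition, the incompressibility of SAT, is necessary and sufficient for all sets in NP/poly that are NP-hard under P/poly reductions to be NP-hard under length-increasing ones.

(iii) If NP does not have p-measure zero, then every NP-complete set is complete under length-increasing polynomial-time reductions **with no advice**. With $\log\log\log\log n+O(1)$ bits of advice the reductions can also be made one-one.

(iv) Result (i) is optimal for relativizing proofs in two respects. The bound $2^{n^{\Omega(1)}}$ cannot be lowered to any $2^{n^{o(1)}}$, and the advice cannot be eliminated, even under the hypothesis of (iii).

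The conclusion of (i) was previously obtained from cryptographic assumptions, while its hypothesis was known to give only length-increasing reductions.

## 1 Introduction

The reductions that establish NP-completeness in practice never lose information. They can be made one-one and length-increasing, and this observation led Berman and Hartmanis [BH77] to conjecture that all NP-complete sets are isomorphic. For E, Berman [Ber77] proved that every complete set is complete under such reductions. His proof diagonalizes against the reduction, which an NP machine has no time to do. For NP some hypothesis is unavoidable, since finite sets are NP-complete if P = NP. We ask how little hardness, and how little advice, suffice to recover Berman's theorem.

### 1.1 One-One Reductions from Worst-Case Hardness

Agrawal [Agr02] showed that NP-complete sets are complete under one-one, length-increasing P/poly reductions if sufficiently secure one-way permutations exist. Agrawal and Watanabe [AW09] replaced permutations by regular one-way functions. Gu, Hitchcock and Pavan [GHP10] were the first to use a worst-case hypothesis, namely that some NP language needs time $2^{n^\epsilon}$ at almost all lengths. Their reductions are length-increasing but need not be one-one.

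Our main result, Theorem 3.1, derives the full conclusion of Agrawal and Watanabe from the hypothesis of Gu, Hitchcock and Pavan. This hypothesis concerns only uniform deterministic algorithms. It is not known to imply circuit lower bounds for NP, average-case hardness, or the existence of one-way functions. The idea of the proof is that each collision of a reduction lets us discard a constant fraction of the candidate witnesses for a circuit, at the price of a small additive increase in its size.

Gu, Hitchcock and Pavan also obtained length-increasing reductions from the hardness of coNP for nondeterministic circuits. Theorem 3.6 replaces this by a weaker hypothesis, which is also necessary when the complete sets are allowed to be nonuniform.

### 1.2 Reductions with Little or No Advice

Hitchcock and Pavan [HP07] obtained length-increasing P/poly reductions from the measure hypothesis. Buhrman, Hescott, Homer and Torenvliet [BHHT10] lowered the advice to $O(\log\log n)$ bits. Even a small amount of advice matters here: under the same hypothesis, one bit of advice already enlarges the class of complete sets [HS18]. Uniform length-increasing reductions were known from one-way permutations together with a derandomization assumption [Agr02].

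Theorem 4.2 removes the advice under the measure hypothesis alone. Theorem 4.3 gives one-one reductions with less advice than was previously needed for length-increasing ones.

### 1.3 Limits of the Method

One would most like to get one-one reductions with no advice, from superpolynomial hardness alone. We do not prove this. Section 5 shows that each of the two improvements, taken separately, is false relative to an oracle. All our positive results relativize. We leave open whether hardness of coNP for nondeterministic circuits yields one-one reductions.

## 2 Preliminaries

Let $\Sigma=\{0,1\}$. We identify a language with its characteristic function. All reductions are many-one. Unless we say otherwise, *NP-hard* and *NP-complete* refer to polynomial-time reductions. A function $g$ is *length-increasing* if $|g(x)|>|x|$ for all $x$. It is a *P/poly function* if it is computable in polynomial time with polynomial advice that depends only on the input length. A one-one reduction must be one-one on all of $\Sigma^*$.

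A language is in io-$\mathcal C$ if, for infinitely many $n$, it agrees on $\Sigma^n$ with one fixed language in $\mathcal C$.

SAT is the set of satisfiable Boolean circuits of fan-in two. The size of a circuit counts all gates, including inputs and constants, so fixing an input does not increase it. For oracle circuits we also count wires.

A *martingale* is a function $d:\Sigma^*\to\mathbb Q_{\ge0}$ with $2d(w)=d(w0)+d(w1)$. It *succeeds* on $R$ if it is unbounded on the prefixes of the characteristic sequence of $R$. A language is *p-random* if no polynomial-time martingale succeeds on it. Such a martingale has time $2^{O(m)}$ to bet on a string of length $m$. The *measure hypothesis* says that NP does not have p-measure zero. We use it in the following form.

**Theorem 2.1** ([ATZ97]). *The measure hypothesis holds if and only if NP contains a p-random language.*

## 3 Reductions from Worst-Case Hypotheses

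The following three hypotheses are those of [GHP10].

**Hypothesis 1.** For some $\epsilon>0$, $\mathrm{NP}\not\subseteq\text{io-DTIME}(2^{n^\epsilon})$.

**Hypothesis 2.** $\mathrm{coNP}\not\subseteq\text{io-NP/poly}$.

**Hypothesis 3.** For some $\epsilon>0$, some NP language needs circuits larger than $2^{n^\epsilon}$ at all but finitely many lengths.

### 3.1 If NP Is Hard for Deterministic Time

**Theorem 3.1.** *Assume Hypothesis 1. For every NP-hard set $A$ and every $B\in\mathrm{NP}$, there is a one-one, length-increasing P/poly reduction from $B$ to $A$.*

*Proof.* We use a variant of the majority language of [GHP10]:
$$S=\{\langle y,\alpha,\beta\rangle \mid (y\in B\text{ and }\alpha\in\mathrm{SAT})\text{ or }\beta\in\mathrm{SAT}\}.$$
Since $S\in\mathrm{NP}$, there is a polynomial-time reduction $f$ from $S$ to $A$.

Given $n\ge1$, let $t=2n+2$. Write each $u\in\Sigma^t$ as $u=yr$ with $|y|=n$ and $|r|=n+2$. For a circuit $\beta(u,z)$, let $\beta_u$ be the result of fixing its first $t$ inputs to $u$. Define
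$$F_{\alpha,\beta}(u)=f(\langle y,\alpha,\beta_u\rangle).$$
The definition of $S$ gives two facts.

1. If $\alpha$ is satisfiable and $\beta$ is not, then $F_{\alpha,\beta}(yr)\in A\iff y\in B$.
2. If $\alpha$ is unsatisfiable, then $F_{\alpha,\beta}(u)\in A\iff\beta_u\in\mathrm{SAT}$.

Call $(\alpha,\beta)$ a *pad for length $n$* if $\alpha$ is satisfiable, $\beta$ is unsatisfiable, and $F_{\alpha,\beta}$ is one-one on $\Sigma^t$. The size of a pad is the size of its larger circuit.

**Lemma 3.2.** *There is a polynomial $q$ such that all but finitely many lengths $n$ have a pad of size at most $q(n)$.*

We first deduce the theorem, defining the reduction $g$ one length at a time. Hypothesis 1 implies $\mathrm P\ne\mathrm{NP}$, so $A$ is infinite and co-infinite. Hence a finite table defines $g$ correctly, injectively and with increasing length on an initial segment of lengths that includes all exceptions to the lemma.

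At a later length $n$, take a pad $(\alpha,\beta)$ of size at most $q(n)$. Call a string *forbidden* if it has length at most $n$ or is the value of $g$ on an input shorter than $n$. There are fewer than $2^{n+1}+2^n<2^{n+2}$ forbidden strings. The $2^{n+2}$ sets
$$\{F_{\alpha,\beta}(yr)\mid y\in\Sigma^n\},\qquad r\in\Sigma^{n+2},$$
are pairwise disjoint, so one of them contains no forbidden string. Fix such an $r$ and put $g(y)=F_{\alpha,\beta}(yr)$, with $(\alpha,\beta,r)$ as advice.

By Fact 1, $g$ is a reduction. It is one-one within each length because we used a pad. The choice of $r$ makes it length-increasing and one-one across lengths. ∎

To prove Lemma 3.2 we prune a tree of partial assignments, as in the work of Fortune [For79] and Mahaney [Mah82] on sparse sets. Our list of partial assignments is exponentially long, but every circuit handed to $f$ must have polynomial size. Each pruning step must therefore remove a large set with a short description. A standard hashing argument supplies such sets. Inner products are taken modulo 2.

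**Lemma 3.3.** *Given $P\subseteq\Sigma^i$ with $|P|\ge2^{t+2}$, one can find in time $\mathrm{poly}(|P|,i)$ a linear map $h:\mathbb F_2^i\to\mathbb F_2^t$ such that the sets $Q_u=\{p\in P\mid u\cdot h(p)=1\}$ satisfy $|Q_u\triangle Q_{u'}|\ge|P|/4$ whenever $u\ne u'$.*

*Proof.* For any list of nonzero vectors, we can find a vector $a$ that has inner product 1 with at least half of them. Fix the bits of $a$ from left to right, choosing bit $j$ to satisfy at least half of the vectors whose last 1 is in position $j$.

Choose each row of $h$ in this way, using the differences $p-p'$ of the ordered pairs of distinct elements that earlier rows have not separated. Then at most $|P|+|P|^2/2^t$ ordered pairs satisfy $h(p)=h(p')$. Put $b_w=\sum_{p\in P}(-1)^{w\cdot h(p)}$. We have
$$\sum_w b_w^2=2^t\,\bigl|\{(p,p')\mid h(p)=h(p')\}\bigr|\le 2^t|P|+|P|^2 .$$
Since $b_0=|P|$, every $w\neq0$ has $b_w^2\le2^t|P|\le|P|^2/4$. Thus $|Q_u\triangle Q_{u'}|=(|P|-b_{u+u'})/2\ge|P|/4$. ∎

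Next we show that the absence of pads yields a selector for SAT in the sense of Selman [Sel79].

**Lemma 3.4.** *There are a constant $d$ and a deterministic algorithm that, given $n$ and circuits $\alpha,\gamma$ of size at most $s$, returns one of the two circuits in time $(2^ns)^{O(1)}$. If length $n$ has no pad of size at most $dns^2$, and exactly one of $\alpha,\gamma$ is satisfiable, then it returns the satisfiable one.*

*Proof.* Let $\gamma$ have inputs $z=z_1\cdots z_v$. The algorithm keeps a circuit $\eta$, initially $\gamma$, and a set $P$ of prefixes, initially containing only the empty string.

For $i=1,\dots,v$, it replaces $P$ by $\{p0,p1\mid p\in P\}$ and then repeats the following steps as long as $|P|\ge2^{t+2}$.

1. Compute $h$ and the sets $Q_u$ from Lemma 3.3. Let
$$\beta(u,z)=\eta(z)\wedge[\,u\cdot h(z_1\cdots z_i)=1\,].$$
2. Evaluate $F_{\alpha,\beta}$ on all of $\Sigma^t$. If it is one-one, return $\gamma$.
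3. Otherwise take $u\ne u'$ with $F_{\alpha,\beta}(u)=F_{\alpha,\beta}(u')$, ordered so that $|Q_u\setminus Q_{u'}|\ge|P|/8$.
4. Delete $Q_u\setminus Q_{u'}$ from $P$, and replace $\eta$ by
$$\eta(z)\wedge\neg[\,u\cdot h(z_1\cdots z_i)=1\text{ and }u'\cdot h(z_1\cdots z_i)=0\,].$$

After round $v$, it returns $\gamma$ if some element of $P$ satisfies $\gamma$. Otherwise it returns $\alpha$.

We first bound the resources. At all times $|P|<2^{t+3}$. Since $(7/8)^6<1/2$, each round repeats the four steps at most six times. Each repetition adds $O(tv)$ gates to $\eta$. So all circuits have size at most $dns^2$ for a constant $d$, and the running time is $(2^ns)^{O(1)}$.

Suppose $\alpha$ is satisfiable and $\gamma$ is not. Then every $\beta$ built in Step 1 is unsatisfiable. A return in Step 2 would exhibit a pad of size at most $dns^2$, so none occurs. No element of $P$ satisfies $\gamma$, and the algorithm returns $\alpha$.

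Suppose $\gamma$ is satisfiable and $\alpha$ is not. A return in Step 2 is correct, so assume none occurs. We claim that $\eta$ stays satisfiable and that each of its satisfying assignments has a prefix in $P$. The second property is clear from Step 4.

For the first, suppose Step 4 eliminates a satisfying assignment. That assignment satisfies $\beta_u$. Since $F_{\alpha,\beta}(u)=F_{\alpha,\beta}(u')$, Fact 2 shows that $\beta_{u'}$ is satisfiable too. An assignment satisfying $\beta_{u'}$ satisfies $\eta$ and has $u'\cdot h(z_1\cdots z_i)=1$, so it survives. This proves the claim. At the end $P$ contains an assignment satisfying $\eta$, and hence $\gamma$, so the algorithm returns $\gamma$. ∎

*Proof of Lemma 3.2.* Let $L\in\mathrm{NP}$ and $\epsilon$ witness Hypothesis 1. Fix a reduction from $L$ to SAT that maps strings of length $m\ge2$ to circuits of size at most $m^e$. Let $c=\lceil2/\epsilon\rceil$ and $q(n)=dn^{2ce+1}$.

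Consider the following algorithm on an input of length $m$. Reject unless $m=n^c$ for an integer $n\ge2$. Otherwise compute the corresponding circuit $C$. While $C$ has an unfixed input, fix that input in both ways, run Lemma 3.4 with parameter $n$ on the two circuits, and replace $C$ by the one returned. Accept if the final circuit evaluates to 1.

The running time is $2^{O(n)}\mathrm{poly}(m)=O(2^{m^\epsilon})$ on all inputs. If length $n$ has no pad of size at most $q(n)$, then every replacement preserves satisfiability, and the algorithm decides $L$ on all strings of length $n^c$. By the choice of $L$, this happens for only finitely many $n$. ∎

If $f$ is only a P/poly function, the same algorithm gives circuits of size $2^{O(n)}$ for $L$ at length $n^c$. So under Hypothesis 3, Theorem 3.1 extends to all sets that are NP-hard under P/poly reductions.

Because Theorem 3.1 does not assume one-way functions, it can be used to show that they are the only possible obstacle to nonuniform isomorphism.

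**Corollary 3.5.** *Assume Hypothesis 1. Then either all NP-complete sets are P/poly-isomorphic, or some one-one, length-increasing P/poly function has no P/poly inverse.*

*Proof.* Suppose all such functions have P/poly inverses. Apply the construction of [BH77] to the two reductions that Theorem 3.1 gives between a pair of complete sets. On input $x$, the isomorphism and its inverse follow a chain of preimages of strictly decreasing length. They therefore need only the advice for lengths up to $|x|$. ∎

### 3.2 If SAT Is Incompressible

Say that SAT is *io-compressible* if there is a P/poly reduction $g$ from SAT to itself with the following property: for every $k$, there are infinitely many $n$ such that $|g(x)|\le n$ whenever $|x|\le n^k$.

Hypothesis 3 rules this out, since short instances can be looked up in a table. Hypothesis 2 also rules it out, by the argument of Fortnow and Santhanam [FS11] applied one length at a time (see [GHP10, Section 2]). That argument shows that if a P/poly reduction maps ORs of $n$ length-$n$ instances of an NP language $L$ to strings shorter than $n$ for infinitely many $n$, then $\overline L\in\text{io-NP/poly}$.

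If "infinitely many $n$" is replaced by "all large $n$", compressibility becomes equivalent to $\mathrm{NP}\subseteq\mathrm{P/poly}$, as one sees by iterating $g$.

**Theorem 3.6.** *The following are equivalent.*

*(a) SAT is not io-compressible.*

*(b) Every set in NP/poly that is NP-hard under P/poly reductions is NP-hard under length-increasing P/poly reductions.*

*Proof.* Suppose $g$ witnesses io-compressibility. The set $A=\{x\in\mathrm{SAT}\mid |g(x)|\ge|x|\}$ is in NP/poly. SAT reduces to $A$ by applying $g$ for as long as it shortens the string. For every $k$, there are infinitely many $n$ such that $A$ has no string with length in $(n,n^k]$. So $\Sigma^*$ has no length-increasing P/poly reduction to $A$, and (b) fails.

Conversely, suppose that (b) fails for a set $A$ and a language $B\in\mathrm{NP}$. We may assume that $A$ is infinite and co-infinite, since otherwise $\mathrm{SAT}\in\mathrm{P/poly}$ and (a) fails. Let $f_1$ and $f_0$ be P/poly reductions to $A$ from
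$$\{\langle y,x\rangle\mid y\in B\text{ and }x\in\mathrm{SAT}\}\quad\text{and}\quad\{\langle y,x\rangle\mid y\in B\text{ or }x\in\mathrm{SAT}\},$$
respectively. If $\mathrm{SAT}(x)=b$, then $A(f_b(y,x))=B(y)$. If $B(y)=b$, then $A(f_b(y,x))=\mathrm{SAT}(x)$.

Say that $x$ *covers* $y$ if $\mathrm{SAT}(x)=B(y)=b$ and $|f_b(y,x)|>|y|$. Call $(n,m)$ *good* if $\Sigma^n$ is covered by at most $2n+2$ strings of length $m$. Given those strings and their membership bits as advice, we can reduce $B$ to $A$ at length $n$ by printing the longest $f_{\mathrm{SAT}(x)}(y,x)$, and this increases length. By the choice of $B$, it follows that for every $k$ there are infinitely many $n$ such that no $(n,m)$ with $m\le n^k$ is good.

Suppose $(n,m)$ is not good. For each $b$, try to cover $\{y\in\Sigma^n\mid B(y)=b\}$ by repeatedly choosing a string that covers at least half of what remains. For some $b$ this gets stuck at a nonempty set $Y$, of which every $x\in\Sigma^m$ covers less than half. By a union bound over random choices, there are $y_1,\dots,y_{m+1}\in Y$ such that no $x\in\Sigma^m$ covers them all.

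Now let $x\in\Sigma^m$. If some $f_b(y_j,x)$ has length at most $n$, it is a short instance of $A$ equivalent to $x$. If none does, then $\mathrm{SAT}(x)=1-b$. Compose with a fixed P/poly reduction from $A$ to SAT. For $2\le n\le m$, this maps $\Sigma^m$ to equivalent SAT instances of length at most $n^d$, by circuits of size $m^{O(1)}$. Both exponents are independent of $n$ and $m$.

Define $g$ on $\Sigma^m$ to be this map for the least $n\in[2,m]$ such that $(n,m)$ is not good, or the identity if there is none. For every $k$, there are infinitely many $n$ such that no $(n,m)$ with $m\le n^{dk}$ is good. For these $n$ we have $|g(x)|\le n^d$ whenever $|x|\le(n^d)^k$. So SAT is io-compressible. ∎

## 4 Reductions from the Measure Hypothesis

Throughout this section $R\in\mathrm{NP}$ is p-random, $A$ is NP-complete, and $B\in\mathrm{NP}$. Fix $k\ge2$ with $A,B\in\mathrm{DTIME}(2^{n^k})$. Since $R\notin\mathrm P$, the set $A$ is infinite and co-infinite.

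We need a standard form of the Borel–Cantelli lemmas. A *test* assigns to each length $m$ an event $E_m$ concerning the membership bits of strings of length $m$. The choice of event may depend on the bits at smaller lengths. We require that, given those bits and any initial segment of the bits at length $m$, the conditional probability of $E_m$ under fair coins can be computed exactly in time $2^{O(m)}$. Events that we do not specify are empty. Let $p_m$ be the probability of $E_m$ given $R$ below length $m$.

**Lemma 4.1.** *For every test, $\sum_m p_m<\infty$ if and only if $R$ satisfies only finitely many $E_m$.*

*Proof.* Suppose the sum is finite. Start with a capital larger than the sum, and at each length stake $p_m$ on $E_m$ if the capital permits. Along $R$ it always does, and each event that occurs pays 1. So only finitely many occur.

Suppose only finitely many occur. After the last one, stake everything against $E_m$ whenever $p_m<1$. Along $R$, the capital is multiplied by $1/(1-p_m)$ at each later length. It stays bounded, so the sum is finite. ∎

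In particular, $R$ agrees with a language in $\mathrm{DTIME}(2^n)$ at only finitely many lengths. Thus the measure hypothesis implies Hypothesis 1.

### 4.1 Length-Increasing Reductions without Advice

**Theorem 4.2.** *If the measure hypothesis holds, then every NP-complete set is complete under length-increasing polynomial-time reductions.*

We attach to each input a sequence of queries, the $j$th of which has the wrong answer with probability about $2^{-j}$. The reduction stops just before the first query whose image is short. A short image lets us bet successfully on $R$, and this forces the error probabilities to be summable.

*Proof.* Let $a_{n,1},\dots,a_{n,n},b_{n,1},\dots,b_{n,n}$ be the first $2n$ strings of length $n^k$. Let $S$ consist of the pairs $\langle y,j\rangle$ with $1\le j\le n=|y|$ such that
$$\Bigl(y\in B\ \wedge\ \bigvee_{i\le j}a_{n,i}\in R\Bigr)\ \vee\ \bigwedge_{i\le j}b_{n,i}\in R .$$
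Then $S\in\mathrm{NP}$. Let $f$ reduce $S$ to $A$. Let $j(y)$ be the least $j\le n$ with $|f(\langle y,j\rangle)|\le n$, or $n+1$ if there is none. Put $J_n=\min_{y\in\Sigma^n}j(y)$. We can compute $j(y)$ in polynomial time and $J_n$ in time $2^{O(n)}$.

We claim that $\sum_n2^{-J_n}<\infty$. The terms with $J_n=n+1$ have a finite sum. For any other $n$, take the first $y$ with $j(y)=J_n$. Its image $f(\langle y,J_n\rangle)$ has length at most $n$, so we can decide whether $\langle y,J_n\rangle\in S$ in time $2^{O(n^k)}$. Define an event at length $n^k$ as follows.

- If $\langle y,J_n\rangle\notin S$, the event is that $b_{n,1},\dots,b_{n,J_n}$ all belong to $R$.
- If $\langle y,J_n\rangle\in S$, the event is that none of $a_{n,1},\dots,a_{n,J_n},b_{n,1}$ belongs to $R$.

These events form a test, and each has probability at least $2^{-J_n-1}$. By the definition of $S$, none of them occurs. Lemma 4.1 proves the claim.

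Now consider a second test. Its event at length $n^k$ is that no $a_{n,i}$ with $i<J_n$ belongs to $R$, or that every $b_{n,i}$ with $i<J_n$ does. Its probability is at most $4\cdot2^{-J_n}$. By the claim and Lemma 4.1, it occurs for only finitely many $n$.

For every other $n$ we have $J_n\ge2$, and
$$\langle y,j\rangle\in S\iff y\in B\qquad\text{for all }y\in\Sigma^n\text{ and }J_n-1\le j\le n .$$
So $g(y)=f(\langle y,j(y)-1\rangle)$ is a correct reduction at these lengths. It is length-increasing by the minimality of $j(y)$. A finite table handles the remaining lengths. ∎

### 4.2 One-One Reductions with Very Little Advice

**Theorem 4.3.** *If the measure hypothesis holds, then every NP-complete set is complete under one-one, length-increasing polynomial-time reductions with $\log\log\log\log n+O(1)$ bits of advice.*

*Proof.* It suffices to give, for every $B\in\mathrm{NP}$, a reduction that works on all sufficiently long strings. To see this, let $g'$ be such a reduction for $0B\cup11\Sigma^*$. Use $g'(0y)$ for long $y$, and assign distinct values $g'(11z)$ or $g'(10z)$, with $z$ long, to the finitely many other $y$.

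Let $n_i=2^{2^i}$. *Level* $i\ge1$ consists of the strings $y$ with $n_{i-1}<|y|\le n_i$. Let $r_i=\lceil32\ln(i+1)\rceil$. For $j\le r_i$ and $y$ in level $i$, reserve distinct, efficiently computable strings $a_j,b_j,c_{j,y}$ of length $n_i^k$. Let $S$ consist of those $\langle y,j\rangle$ for which
$$(y\in B\wedge a_j\in R)\ \vee\ (b_j\in R\wedge c_{j,y}\in R).$$
Since $n_i\le|y|^2$, we have $S\in\mathrm{NP}$. Let $f$ reduce $S$ to $A$.

At level $i$, assign to each $j$ a pattern of at most four bits of $R$, using the first case that applies.

1. Suppose $f(\langle y,j\rangle)=f(\langle y',j\rangle)$ for distinct $y,y'$ in the level. For the first such pair, the pattern gives $(a_j,b_j,c_{j,y},c_{j,y'})$ the values $(0,1,0,1)$.
2. Suppose some $f(\langle y,j\rangle)$ has length at most $n_i$, or equals the image of a pair from an earlier level. Take the first such $y$. Then $v=S(\langle y,j\rangle)$ can be computed in time $2^{O(n_i^k)}$ from the earlier bits of $R$. The pattern gives $(a_j,b_j,c_{j,y})$ the values $(0,1,1-v)$.
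3. Otherwise the pattern gives $(a_j,b_j)$ the values $(1,0)$.

Different values of $j$ use disjoint strings. So the event that no pattern is matched has probability at most $(15/16)^{r_i}\le(i+1)^{-2}$, and these events form a test. By Lemma 4.1, at almost every level $R$ matches the pattern of some $j$.

By the definition of $S$, $R$ never matches a pattern from the first two cases. So this $j$ falls under the third case, and $y\mapsto f(\langle y,j\rangle)$ is a correct reduction on the level. It is one-one and length-increasing, and it avoids all values used at earlier levels. We use this $j$ as the advice for every length in the level. It takes $\log\log i+O(1)$ bits, and $i\le\log\log|y|+1$. ∎

## 5 Relativized Optimality

For an oracle $O$, let $K$ be the standard $\mathrm{NP}^O$-complete set, padded so that $K(x)$ depends only on oracle strings shorter than $x$. In this section all machines and circuits have access to the oracle.

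### 5.1 The Hardness Bound Cannot Be Lowered

**Theorem 5.1.** *Let $T(m)=2^{m^{o(1)}}$. There is an oracle relative to which some NP language needs circuits larger than $T(m)$ at almost all lengths, but some NP-complete set is not complete under one-one P/poly reductions.*

*Proof.* By enlarging $T$, assume that it is nondecreasing and that $T(m)\ge\max(m,4)$ is a power of two. Let $\ell(m)=10\log_2T(m)=m^{o(1)}$.

At each *level* $m$, choose the following uniformly and independently: a bit $s_m(p)$ and a key $w_m(p)\in\Sigma^{\ell(m)}$ for each $p\in\Sigma^{\ell(m)}$, and a value $h(x)\in\Sigma^{\ell(m)}$ for each $x\in\Sigma^m$. The oracle encodes $\ell$ and answers two kinds of level-$m$ questions.

- To $x\in\Sigma^m$, it answers $h(x)$ and the bit $c(x)=s_m(h(x))\oplus K(x)$.
- To $(p,w)$, it answers the bit $s_m(p)$ if $w=w_m(p)$, and $\bot$ otherwise.

These answers are stored bit by bit at strings of length between $m$ and $O(m)$. So $K$ on $\Sigma^m$ depends only on lower levels, and the oracle is well defined.

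The set $A=\{\langle0^m,p,b\rangle\mid s_m(p)\ne b\}$ is in NP, by guessing the key. It is complete via $x\mapsto\langle0^{|x|},h(x),c(x)\rangle$. It has only $2^{N^{o(1)}}$ members of length at most $N$. Hence no one-one function with polynomially bounded output length maps $\Sigma^*$ into $A$.

Let $L\in\mathrm{NP}$ contain the strings $z$ of length $m\ge\ell(m)$ whose first $\ell(m)$ bits $p$ satisfy $s_m(p)=1$. Fix a large $m$, all levels below $m$, and a circuit of size at most $T=T(m)$. Fix $M=T^3$ *targets* $p\in\Sigma^{\ell(m)}$, and run the circuit on $p0^{m-\ell(m)}$ for each target. This asks at most $T^4$ distinct questions.

Call a new question at a level $m'\ge m$ *exposed* in any of these cases:

- it contains a correct key;
- it is a string $x$ whose value $h(x)$ equals that of an earlier question at level $m'$;
- it is a string $x$ of length $m$, and $h(x)$ is a target.

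For $\lambda\in\Sigma^{M/2}$, consider a simulation that replaces the bit $s$ or $c$ in each exposed answer by the next bit of $\lambda$. It aborts if it needs more than $M/2$ such bits.

Condition on $h$ and all keys. A given transcript of the simulation, together with given values of $s_m$ on the targets, imposes one equation for each target and one for each unexposed question $x$ at a level at least $m$. Each equation prescribes a different bit $s_{m'}(p)$ as a function of lower levels. Revealing the levels in increasing order shows that each equation contributes a factor of exactly $1/2$ to the probability. So we may treat the target bits and these unexposed bits $c(x)$ as independent fair coins, independent of $h$ and the keys.

It follows that the simulation gets all targets right with probability at most $2^{-M}$. It also follows that each new question is exposed with conditional probability at most $2T^4/T^{10}$. So the simulation aborts with probability at most $(T^4\cdot2T^{-6})^{M/2}\le2^{-M}$.

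If the circuit computes $L$ at length $m$, then for some $\lambda$ the simulation follows the true run, and so either aborts or gets all targets right. This has probability at most $2^{M/2}\cdot2^{1-M}=2^{1-T^3/2}$. There are $2^{O(T\log T)}$ circuits. By a union bound and Borel–Cantelli, almost surely only finitely many lengths have a correct one. ∎

### 5.2 The Advice Cannot Be Eliminated

**Theorem 5.2.** *There is an oracle relative to which the measure hypothesis, and hence Hypothesis 1, holds, but some NP-complete set is not complete under one-one polynomial-time reductions.*

Relative to this oracle, Theorem 4.2 cannot be extended to one-one reductions, and Theorems 3.1 and 4.3 need their advice. The construction combines a randomly renamed complete set, as in [KMR95], with a random language whose witnesses are hidden, as in [KM96]. We plant collisions by a resampling argument similar to the forking lemma [PS00].

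*Proof.* Choose uniformly and independently a language $R$, a key $w(z)\in\Sigma^{|z|^3}$ for each $z$, and a name $\pi(x)\in\Sigma^{3|x|}$ for each $x$. The oracle encodes $H=\{\langle z,w(z)\rangle\mid z\in R\}$ and the bits of $\pi$. The bits of $\pi(x)$ are stored at strings longer than $x$ and of length $O(|x|)$. A machine *queries $x$* if it asks for any of these bits. Both $R$ and $A=\pi(K)$ are in NP, and this stays true when names are changed.

Let $g_1,g_2,\dots$ list the clocked polynomial-time oracle transducers, each infinitely often. Stage $k$ changes at most two names.

*Stage $k$.* Let $C_k$ be the event that, with the current oracle, $g_k$ maps $\Sigma^*$ one-one into $A$. Let $D_k$ be the same event for inputs up to a fixed length, chosen so that $\Pr[D_k\setminus C_k]\le2^{-k}$.

Fix a large number $n=n_k$ such that $D_k$ and all earlier stages involve only oracle strings shorter than $\log n$. Let $Q=Q(n)\ge n$ be a polynomial bound on the running time of $g_k$ on $\Sigma^n$, and let $N=n^{\lceil\log n\rceil}$. We require $N>2Q(2Q+1)$. Call $x$ *long* if $|x|\ge n/2$.

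Sample $N^3$ inputs from $\Sigma^n$. For each $m$ with $n/2\le m\le Q$, sample $N^2$ *candidates* from $\Sigma^{3m}$. If $D_k$ holds, search for distinct sampled inputs $u,u'$, long strings $x,x'$ of equal length, and a candidate $v\in\Sigma^{3|x|}$ such that:

- $g_k(u)$ queries $x$ and outputs $\pi(x)$;
- $g_k(u')$ queries $x'$ and outputs $\pi(x')$;
- after both $\pi(x)$ and $\pi(x')$ are reset to $v$, we have $g_k(u)=g_k(u')$.

Make the first such change, if there is one.

**Claim.** *If $n$ is large enough, then the following holds except with probability $2^{-k}$. If $C_k$ occurs, then the search succeeds, $x,x'\in K$, and $v$ was not already a name.*

We first finish the proof using the claim. By Borel–Cantelli, almost surely all but finitely many stages have one of two outcomes. Either $D_k$ fails and nothing changes, or $g_k$ acquires a collision when two members of $K$ receive the same unused name. In both cases $g_k$ is not a one-one reduction from $\Sigma^*$ to $A$, and later stages preserve this.

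The change does not affect $K(x)$ or $K(x')$, because it occurs at longer oracle strings. The original $\pi$ is almost surely one-one at all large lengths. So the final $\pi$ reduces $K$ to $A$ with finitely many exceptions, and $A$ is NP-complete.

It remains to show that $R$ is almost surely p-random relative to the final oracle. By adding 1 to a martingale, we may assume that it never risks its whole capital. Represent it by a clocked oracle machine that outputs the bit to bet on and a fraction less than 1 to stake. An illegal output counts as no bet. There are countably many such machines, so fix one, and call its martingale $d$.

Let $H_m$ be the part of $H$ with $|z|<m$. Let $O_m$ be the oracle obtained by running the same stages, with the same parameters and samples, from $H_m$ in place of $H$. Let $d'$ bet on strings of length $m$ as the machine does with oracle $O_m$. For fixed keys, original names and samples, $O_m$ depends only on $R$ below length $m$. So $d'$ is a martingale, and it is almost surely bounded on $R$.

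Stage $k$ makes $2^{O(\log^2n_k)}$ oracle queries and affects only strings of length at least $n_k/2$. The bets of $d'$ along $R$ at length $m$ use $2^{O(m)}$ queries to $O_m$, each of length $2^{O(m)}$. They can therefore be determined with $2^{O(m^2)}$ queries to $H_m$. These queries are independent of the keys $w(z)$ with $|z|\ge m$, so one of them lies in $H\setminus H_m$ with probability at most $2^{O(m^2)-m^3}$. Hence, almost surely, $d$ and $d'$ place the same proportional bets at all large lengths, and $d$ is bounded on $R$. ∎

*Proof of the claim.* At stage $k$, the names of long strings are still uniform and independent of the rest of the oracle. Let $V(u,x)$ be the set of $v\in\Sigma^{3|x|}$ such that $g_k(u)=v$ after $\pi(x)$ is reset to $v$.

Call $u$ *thin* if $g_k(u)$ queries a long $x$ and outputs $\pi(x)$, and $V(u,x)$ has density less than $1/N$. Neither $V(u,x)$ nor the event that $x$ is queried depends on $\pi(x)$. Therefore
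$$\Pr[u\text{ is thin}]\le\frac1N\sum_x\Pr[g_k(u)\text{ queries }x]\le \frac QN .$$

Each of the following events has probability tending to 0 as $n$ grows.

1. Two long strings share a name, a candidate is already a name, or two sampled inputs coincide. This has probability $N^{O(1)}2^{-n/2}$.
2. On some sampled input, $g_k$ outputs the name of a long string that it did not query. This has probability at most $N^32^{-n}$.
3. $C_k$ holds, and on some sampled input $g_k$ outputs the name of a string that is not long. Since $g_k$ is then one-one, this has probability $O(N^32^{-n/2})$.
4. More than half of the sampled inputs are thin. By Markov's inequality, this has probability at most $2Q/N$.
5. For some sampled $u$ and some long $x$ that $g_k(u)$ queries, $V(u,x)$ has density at least $1/N$ but contains no candidate. This has probability at most $QN^3e^{-N}$.

Suppose that $C_k$ holds and none of these events occurs. For each sampled $u$, we have $g_k(u)=\pi(x_u)$ for a long queried string $x_u$. The strings $x_u$ are distinct because $g_k$ is one-one. There are at most $QN^2$ candidates, so some candidate $v$ lies in $V(u,x_u)$ for at least $N/(2Q)>2Q+1$ sampled inputs $u$. The corresponding strings $x_u$ all have length $|v|/3$.

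Among these inputs, draw an arc from $u$ to $u'$ if $g_k(u)$ queries $x_{u'}$ after $\pi(x_u)$ is reset to $v$. Every out-degree is at most $Q$, so some pair $u,u'$ has no arc in either direction. Resetting both names makes both computations output $v$. Thus the search succeeds.

Whichever configuration the search finds, $\pi(x)$ and $\pi(x')$ lie in $A$ because $C_k$ holds. Since the first event does not occur, $x,x'\in K$ and $v$ is unused. ∎
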